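\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Crit}{\mathcal{N}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of the Concentration of Equilibria in Disordered Non-Relaxational Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kivimae proved that for $p>9$ the numbers of equilibria and of stable equilibria in the non-relaxational spherical $p$-spin model concentrate, and deduced that the model passes from relative to absolute instability. We give a short proof of this result. A Gaussian density bound removes the conditioning from the two-point Kac-Rice formula, and hypercontractivity then decouples the two determinants. The proof works for all $p\ge 7$, covers the threshold value of the Lagrange multiplier, and gives a rate of convergence.
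\end{abstract}

\section{Introduction}

The question of whether a large system of randomly coupled differential equations is stable goes back to May \cite{may}. A non-linear system may have exponentially many equilibria, and the question then becomes one of counting. From the expected counts, Ben Arous, Fyodorov and Khoruzhenko \cite{FK,BFK} identified two regimes. Under \emph{relative instability}, stable equilibria are exponentially numerous but form an exponentially small fraction of all equilibria. Under \emph{absolute instability} there are typically none.

An expected count need not be a typical one. For the gradient flow of the spherical $p$-spin model, concentration around the mean was proved by Subag \cite{subag} at low energies, and by Subag and Zeitouni \cite{SZ} at arbitrary energies when $p\ge 32$. Kivimae \cite{K} proved it for the non-relaxational model of Cugliandolo, Kurchan, Le Doussal and Peliti \cite{CKLP} when $p>9$. That proof is long, and it relies on a companion paper \cite{K2} about moments of characteristic polynomials. We know of no other proof. Our aim is to give a short one.

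Fix an integer $p\ge 3$ and $\tau\in(0,1)$, and write $(x,y)_N=N^{-1}\sum_i x_iy_i$. Let $\mathbf f:\R^N\to\R^N$ be the centered Gaussian polynomial map, homogeneous of degree $p-1$, with covariance\footnote{The indices in the second term are placed as in \cite{F} and in Appendix A of \cite{K}.}
\begin{equation}\label{eq:model}
\E[f_k(x)f_l(y)]=\delta_{kl}\,p\,(x,y)_N^{p-1}+\tau p(p-1)\frac{y_kx_l}{N}(x,y)_N^{p-2}.
\end{equation}
The model is the vector field $\mathbf F(x)=\mathbf f(x)-\lambda(x)x$ on the sphere of radius $\sqrt N$, where $\lambda(x)=(x,\mathbf f(x))_N$ is the Lagrange multiplier. An equilibrium is a zero of $\mathbf F$. It is stable if no eigenvalue of the Jacobian there has positive real part. For $u\in[-\infty,\infty)$, let $\Crit_N(u)$ count the equilibria with $\lambda>u$, and let $\Crit_{N,st}(u)$ count the stable ones among them. When $u=-\infty$ we write $\Crit_{N,tot}$ and $\Crit_{N,st}$.

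The expected counts are described by the function
\[
\Sigma(u)=\frac12+\frac12\log(p-1)-\frac{u^2}{2p(1+(p-1)\tau)}+\phi_\tau\Big(\frac{u}{\sqrt{p(p-1)}}\Big),
\]
where $\phi_\tau$ is the logarithmic potential of the elliptic law:
\[
\phi_\tau(t)=\begin{cases}\dfrac{t^2}{2(1+\tau)}-\dfrac12,& |t|\le 1+\tau,\\[8pt]
\dfrac{|t|}{2\omega}+\log\omega-\dfrac12,& |t|=\omega+\tau/\omega,\quad \omega\ge 1.\end{cases}
\]
The function $\Sigma$ is even and continuous, and on $[0,\infty)$ it decreases strictly from $\frac12\log(p-1)$ to $-\infty$ (see \eqref{eq:variational}). Let $E_0$ be its positive zero. Set $E_\infty=(1+\tau)\sqrt{p(p-1)}$ and $u_+=\max(u,0)$. Like \cite{K}, we start from the first moment results of Fyodorov and Garcia.

\begin{theorem}[\cite{F}]\label{thm:F}
For $u\in[-\infty,\infty)$ we have $N^{-1}\log\E[\Crit_N(u)]\to\Sigma(u_+)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{G}}]\label{thm:G}
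We have
\[
N^{-1}\log\E[\Crit_{N,st}]\to\theta_{p,\tau}:=\frac12\log(p-1)-\frac{(p-2)(1+\tau)}{2(1+(p-1)\tau)}.
\]
\end{theorem}

Since $\theta_{p,\tau}=\Sigma(E_\infty)$, the conditions $\theta_{p,\tau}>0$ and $E_\infty<E_0$ are both equivalent to
\[
\tau>\tau_c(p):=\frac{(p-2)-\log(p-1)}{(p-1)\log(p-1)-(p-2)}.
\]
We prove the following two theorems.

\begin{theorem}\label{thm:weak}
Let $p\ge 7$ and $\tau\in(0,1)$. Then $N^{-1}\log\Crit_{N,tot}\to\frac12\log(p-1)$ in probability. If moreover $\tau>\tau_c(p)$, then in probability
\[
N^{-1}\log\Crit_{N,st}\to\theta_{p,\tau},\qquad N^{-1}\log\frac{\Crit_{N,st}}{\Crit_{N,tot}}\to-\frac{(p-2)(1+\tau)}{2(1+(p-1)\tau)}.
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Let $p\ge 7$, $\tau\in(0,1)$ and $u\in[-\infty,E_0)$. Then
\begin{equation}\label{eq:main1}
\frac{\E[\Crit_N(u)^2]}{\E[\Crit_N(u)]^2}=1+O(N^{3-p/2}).
\end{equation}
If moreover $u>E_\infty$, which forces $\tau>\tau_c(p)$, then
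\begin{equation}\label{eq:main2}
\lim_{N\to\infty}\frac{\E[\Crit_{N,st}(u)^2]}{\E[\Crit_{N,st}(u)]^2}=1.
\end{equation}
\end{theorem}

For $p>9$ and $u\ne E_\infty$, and without the rate, these are Theorems 1.3 and 1.5 of \cite{K}.

\subsection{Methods}

We keep the framework of \cite{subag,SZ,K}. The Kac-Rice formula writes the second moment as an integral over the overlap $r$ of two equilibria. One needs a bound of exponential accuracy for $r$ away from $0$, and a bound of accuracy $1+o(1)$ for $r$ near $0$.

The second bound is the hard part of \cite{K}. There the conditioned Jacobians are treated as perturbations of independent matrices. This requires their joint law, estimates on their small singular values, and the sharp moment asymptotics of \cite{K2}. We use only that the field and its Jacobian at one point have correlation $\rho=O(|r|^{p-4})$ with those at the other. Bayes' rule then removes the conditioning at the cost of a factor $(1-\rho)^{-N}$. Nelson's hypercontractive inequality \cite{nelson} bounds what remains by the squared $L^{1+\rho}$ norm of a single determinant. This norm exceeds the $L^1$ norm by at most the ratio of the $L^2$ and $L^1$ norms \emph{raised to the power $2\rho$}. A crude bound $e^{CN}$ on that ratio therefore suffices. The total loss is $e^{CN\rho}$, which is $1+o(1)$ for $r\asymp N^{-1/2}$ as soon as $p\ge 7$.

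For the first bound we use the Cauchy-Schwarz inequality and an exact formula for the mean square of a determinant, as Subag \cite{subag-poly} did for random polynomial systems. Here the formula is due to Akemann, Phillips and Sommers \cite{APS}. Mehler's identity bounds it by the exponential of a quadratic, so the two Lagrange multipliers can be integrated out explicitly. The three-variable optimization in Section 6 of \cite{K}, which is reduced there to computations in \cite{subag,SZ}, becomes one elementary inequality (Lemma \ref{lem:ineq}).

No result of \cite{K,K2,subag,SZ} is used. Theorem \ref{thm:G} serves only to bound $\Crit_{N,st}$ from above by Markov's inequality, as it does in \cite{K}.

\subsection{Structure}

Section \ref{sec:outline} reduces the theorems to a moment formula, the two bounds just described, and a lemma on stability. These are proved in Sections \ref{sec:KR}--\ref{sec:near}. Section \ref{sec:rmt} proves the one random matrix lemma that they share. Theorem \ref{thm:F} is stated in the form quoted in \cite{K}. Since \cite{F} gives an exact formula for the first moment but works out its asymptotics only for $u=-\infty$ and even $N$, we include a proof in Appendix \ref{app}. A reader who takes the first moment as known may skip it.

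\subsection{Notation}

Put $n=N-1$ and $d=p-1$, and set
\[
\sigma^2=\tau+\frac1d,\qquad \kappa=\frac1{\sigma^{2}}-\frac1{1+\tau}=\frac{d-1}{d(1+\tau)\sigma^2}>0,\qquad z=\frac{u_+}{\sqrt{pd}}.
\]
Constants $C$ and terms $o(N)$ may depend on $p,\tau,u$, but never on the overlap $r$. We write $\ip{\cdot}{\cdot}$ and $|\cdot|$ for the Euclidean inner product and norm of vectors and matrices, $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $r_*=\sqrt{1-r^2}$.

We work on the unit sphere $S^n\subset\R^N$. With $P_x$ the orthogonal projection onto $x^\perp$, define
\begin{gather*}
g(x)=\frac{\mathbf f(\sqrt Nx)}{\sqrt{pd}},\qquad \zeta_x=\ip{x}{g(x)},\qquad V(x)=g(x)-\zeta_x\,x,\\
A_x=P_x\,Dg(x)\,P_x,\qquad M_x=A_x-\zeta_x I,
\end{gather*}
where $A_x$ and $M_x$ are regarded as operators on $x^\perp$. Then $V$ is a positive multiple of $\mathbf F(\sqrt N\,\cdot)$, its Jacobian is $M_x$, and $\lambda(\sqrt Nx)=\sqrt{pd/N}\,\zeta_x$. The weight in the Kac-Rice formula will be
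\[
\Psi_x=|\det M_x|\;\mathbf 1\big\{\zeta_x>u\sqrt{N/(pd)}\big\}.
\]
Its law does not depend on $x$, and we often write just $\Psi$.

Let $G_n$ be the $n$-by-$n$ real elliptic matrix: its entries are centered, jointly Gaussian, and satisfy $\E[G_{ij}G_{kl}]=\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk}$. For $a\in\R$ put $D_n(a)=\E[\det(G_n-aI)^2]$.

Finally, we will use the variational formula
\begin{equation}\label{eq:variational}
1+2\phi_\tau(t)=\Lambda(t):=\min_{0<s\le1}\Big[\frac{st^2}{1+s\tau}-\log s\Big],\qquad 2\Sigma(u_+)=\log d+\Lambda(z)-\frac{z^2}{\sigma^2}.
\end{equation}
To verify it, note that the $s$-derivative of the bracket has the sign of $|t|-(s^{-1/2}+\tau s^{1/2})$, which increases on $(0,1]$. The minimizer is therefore $s_t=1$ if $|t|\le1+\tau$, and $s_t=\omega^{-2}$ otherwise. Taking $s=1$ in \eqref{eq:variational} gives
\begin{equation}\label{eq:parabola}
2\Sigma(u_+)\le\log d-\kappa z^2 .
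\end{equation}

\section{Outline of the Proofs of Theorems \ref{thm:weak} and \ref{thm:main}}\label{sec:outline}

Take $x,y\in S^n$ with overlap $r=\ip xy\in(-1,1)$. Let $\varphi_r$ be the density of $(V(x),V(y))$ at the origin of $x^\perp\oplus y^\perp$. Let $\P_r$ and $\E_r$ denote conditioning on $V(x)=V(y)=0$. Define
\[
K_N(r)=\frac{\varphi_r\,\E_r[\Psi_x\Psi_y]}{(d/2\pi)^n\,\E[\Psi]^2},\qquad
\mu_N(r)=\frac{\vol(S^{n-1})}{\vol(S^n)}\,r_*^{\,n-2}\le\sqrt N\,r_*^{\,n-2}.
\]
By rotation invariance $K_N$ depends only on $r$. The function $\mu_N$ is the probability density of the overlap of two independent uniform points of $S^n$.

\begin{lemma}\label{lem:KR}
We have $\E[\Crit_N(u)]=\vol(S^n)(d/2\pi)^{n/2}\,\E[\Psi]$ and
\begin{equation}\label{eq:second}
\frac{\E[\Crit_N(u)^2]}{\E[\Crit_N(u)]^2}\le\frac{2}{\E[\Crit_N(u)]}+\int_{-1}^1K_N(r)\mu_N(r)\,dr .
\end{equation}
\end{lemma}

By Stirling's formula, $\vol(S^n)(2\pi)^{-n/2}\sqrt{n!}=e^{o(N)}$. So Theorem \ref{thm:F} is equivalent to
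\begin{equation}\label{eq:first}
\E[\Psi]^2=n!\,\exp\big(N\Lambda(z)-Nz^2/\sigma^2+o(N)\big).
\end{equation}
The integral in \eqref{eq:second} is controlled by the following two bounds.

\begin{proposition}\label{prop:far}
Let $p\ge3$ and $u<E_0$. Uniformly in $r\in(-1,1)$,
\[
K_N(r)\mu_N(r)\le e^{o(N)}\,(1+r^2)^{-N\Sigma(u_+)/\log d}.
\]
\end{proposition}

\begin{proposition}\label{prop:near}
Let $p\ge5$. There are $C_1,\epsilon>0$ such that $K_N(r)\le\exp(C_1N|r|^{p-4})$ for $|r|\le\epsilon$ and all large $N$.
\end{proposition}

The passage to stable equilibria needs only a statement about first moments.

\begin{lemma}\label{lem:stable}
If $u>E_\infty$, then $\E[\Crit_{N,st}(u)]/\E[\Crit_N(u)]\to1$.
\end{lemma}

The proofs of these three results use the following bounds on $D_n$.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item[(i)] There is $C=C(\tau)$ such that for all $n\ge1$, $a\in\R$ and $s\in(0,1]$,
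\[
D_n(a)\le C\,n!\,s^{-n}\exp\Big(\frac{sa^2}{1+s\tau}\Big).
\]
\item[(ii)] For $t>1+\tau$ there is $C=C(\tau,t)$ such that $D_n(a)\le C\,\E[|\det(G_n-aI)|]^2$ for all $n\ge 1$ and $a\ge t\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both ratios are at least $1$, so we need only upper bounds. As $p\ge7$, we may shrink the $\epsilon$ of Proposition \ref{prop:near} so that $C_1|r|^{p-4}\le r^2/4$ for $|r|\le\epsilon$. Since $\Sigma(u_+)>0$, the first term on the right of \eqref{eq:second} is exponentially small by Theorem \ref{thm:F}. So is the integral over $|r|>\epsilon$, by Proposition \ref{prop:far}. For the remaining part we use $e^t\le1+te^t$ and $\mu_N(r)\le C\sqrt Ne^{-Nr^2/2}$:
\[
\int_{-\epsilon}^{\epsilon}K_N(r)\mu_N(r)\,dr\le1+CN^{3/2}\int_\R|r|^{p-4}e^{-Nr^2/4}\,dr=1+O(N^{3-p/2}).
\]
This proves \eqref{eq:main1}. Then \eqref{eq:main2} follows from $\Crit_{N,st}(u)\le\Crit_N(u)$ and Lemma \ref{lem:stable}.
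\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By \eqref{eq:main1} and Chebyshev's inequality, $\Crit_{N,tot}/\E[\Crit_{N,tot}]\to1$ in probability. Theorem \ref{thm:F} now gives the first limit. Let $\tau>\tau_c(p)$ and $u\in(E_\infty,E_0)$. In the same way, \eqref{eq:main2} and Lemma \ref{lem:stable} give $N^{-1}\log\Crit_{N,st}(u)\to\Sigma(u)$ in probability. We have $\Crit_{N,st}\ge\Crit_{N,st}(u)$, and $\Sigma(u)\to\theta_{p,\tau}$ as $u\downarrow E_\infty$, which gives the lower bound in the second limit. Theorem \ref{thm:G} and Markov's inequality give the upper bound. The third limit is the difference of the first two.
\end{proof}

\section{Proof of Lemma \ref{lem:KR}}\label{sec:KR}

We first collect what we need about the covariance structure. For any $x,y,v,w\in\R^N$ and $r=\ip xy$, the definition \eqref{eq:model} reads
\begin{equation}\label{eq:cov0}
\E[\ip v{g(x)}\ip w{g(y)}]=d^{-1}\ip vw\,r^d+\tau\ip vy\ip xw\,r^{d-1}.
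\end{equation}
Differentiating in $x$ along $v'$ gives
\begin{multline}\label{eq:cov1}
\E[\ip v{Dg(x)v'}\ip w{g(y)}]=\big(\ip vw\ip{v'}y+\tau\ip vy\ip{v'}w\big)r^{d-1}\\+\tau(d-1)\ip vy\ip{v'}y\ip xw\,r^{d-2}.
\end{multline}
If $v,v'\perp y$, then \eqref{eq:cov1} vanishes, and its derivative in $y$ along $w'$ is
\begin{equation}\label{eq:cov2}
\E[\ip v{Dg(x)v'}\ip w{Dg(y)w'}]=\big(\ip vw\ip{v'}{w'}+\tau\ip v{w'}\ip{v'}w\big)r^{d-1}.
\end{equation}

From now on $x,y\in S^n$ and $|r|<1$. Let $W=\{x,y\}^\perp$, and let $e_x=(y-rx)/r_*$ and $e_y=(x-ry)/r_*$. These are unit vectors, with $x^\perp=W\oplus\R e_x$ and $y^\perp=W\oplus\R e_y$. Let $H_x$ and $H_y$ be the $W$-by-$W$ blocks of $A_x$ and $A_y$ in these decompositions. Let $\mathcal F$ be the $\sigma$-field generated by $g(x)$, $g(y)$ and the other blocks of $A_x$ and $A_y$.

\begin{lemma}\label{lem:cov}
\begin{enumerate}
\item[(i)] $V(x)$, $\zeta_x$ and $A_x$ are independent. They are distributed as $N(0,d^{-1}I_n)$, $N(0,\sigma^2)$ and $G_n$.
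\item[(ii)] Each of $H_x$ and $H_y$ is distributed as $G_{n-1}$, and the pair $(H_x,H_y)$ is independent of $\mathcal F$.
\item[(iii)] Let $p\ge5$. There is $C_0=C_0(p,\tau)$ such that for all linear functionals $L_x$ of $(g(x),A_x)$ and $L_y$ of $(g(y),A_y)$,
\[
|\E[L_xL_y]|\le C_0|r|^{p-4}\,\|L_x\|_2\|L_y\|_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $y=x$ in \eqref{eq:cov0}--\eqref{eq:cov2}.

For (ii), take $v,v'\in W$. Then \eqref{eq:cov1} vanishes, and so does \eqref{eq:cov2} when $w$ or $w'$ is orthogonal to $W$. The same is true with $y$ replaced by $x$. Hence $H_x$ is uncorrelated with the variables generating $\mathcal F$, and by symmetry so is $H_y$. Their marginal laws come from (i).

For (iii), write $L_x=\ip v{g(x)}+\ip T{Dg(x)}$ with $T=P_xTP_x$, and likewise $L_y=\ip w{g(y)}+\ip{T'}{Dg(y)}$. By (i), $\|L_x\|_2^2\ge|v|^2/d+(1-\tau)|T|^2$, and similarly for $L_y$. In \eqref{eq:cov0}, in \eqref{eq:cov1}, and in the full $y$-derivative of \eqref{eq:cov1}, every inner product pairs one of $x,v,v'$ with one of $y,w,w'$. So $\E[L_xL_y]$ is a sum of a bounded number of terms $c\,r^j\ip{U}{U'}$, with $c=c(p,\tau)$ and $j\ge d-3=p-4$. Here, up to the order of the indices, $U$ is the tensor product of $v$ or $T$ with copies of $x$, and $U'$ is the tensor product of $w$ or $T'$ with copies of $y$. The Cauchy-Schwarz inequality gives $|\ip U{U'}|\le(|v|+|T|)(|w|+|T'|)$, and the claim follows.
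\end{proof}

The only conditional law we compute is that of the two Lagrange multipliers. Set
\[
Q=\tfrac12(\zeta_x^2+\zeta_y^2),\qquad J=1+r^2+\dots+r^{2d-2}=\frac{1-r^{2d}}{r_*^2},\qquad m=d\,r^{d-1}.
\]
For $r\in[0,1)$ we have $1+r^2\le J\le d$, and the AM-GM inequality gives $m\le J$.

\begin{lemma}\label{lem:values}
Let $r\in[0,1)$. Then $(V(x),V(y))$ is non-degenerate, and
\begin{equation}\label{eq:density}
\varphi_r\le C(d/2\pi)^n\,J^{-N/2}\,r_*^{-n}.
\end{equation}
Under $\P_r$, the variable $Q$ is stochastically dominated by an exponential variable whose mean $\sigma_r^2$ is given by
\begin{equation}\label{eq:sigmar}
\sigma^{-2}-\sigma_r^{-2}=\sigma^{-2}\,\frac{r^{d+1}-r^{2d}}{r_*^2(J+\tau m)}\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta_x=\ip{e_x}{g(x)}$ and $\eta_y=\ip{e_y}{g(y)}$. By \eqref{eq:cov0}, the components of $g(x)$ and $g(y)$ along an orthonormal basis of $W$ form $n-1$ independent pairs, with variances $1/d$ and correlation $r^d$. They are independent of $(\zeta_x,\zeta_y,\eta_x,\eta_y)$.

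Put $\zeta_\pm=(\zeta_x\pm\zeta_y)/\sqrt2$ and $\eta_\pm=(\eta_x\pm\eta_y)/\sqrt2$. By the symmetry between $x$ and $y$, the pair $(\zeta_+,\eta_+)$ is independent of $(\zeta_-,\eta_-)$. Since $\ip{e_x}y=r_*$ and $\ip{e_x}{e_y}=-r$, formula \eqref{eq:cov0} gives
\[
\E[\zeta_\pm^2]=\sigma^2(1\pm r^{d+1}),\qquad \E[\zeta_\pm\eta_\pm]=\pm\sigma^2r_*r^d,\qquad B_\pm:=d\,\E[\eta_\pm^2]=1\mp r^{d+1}\pm\tau mr_*^2 .
\]
We have $B_+\ge r_*^2$, and $B_-\ge1-\tau$ because $mr_*^2\le Jr_*^2\le1$. This proves non-degeneracy. It also proves \eqref{eq:density}, since $\varphi_r=(d/2\pi)^n(Jr_*^2)^{-(n-1)/2}(B_+B_-)^{-1/2}$.

Under $\P_r$ the variables $\zeta_\pm$ are independent centered Gaussians. Using $d\sigma^2=1+\tau d$, we find that the variance of $\zeta_+$ is
\[
\sigma_r^2:=\sigma^2(1+r^{d+1})-\frac{d\sigma^4r_*^2r^{2d}}{B_+}=\sigma^2\,\frac{1-r^{2d}+\tau mr_*^2}{1-r^{d+1}+\tau mr_*^2},
\]
which is \eqref{eq:sigmar}. The variance of $\zeta_-$ is at most $\sigma^2\le\sigma_r^2$. Hence $Q=\frac12(\zeta_+^2+\zeta_-^2)$ is dominated by $\frac12\sigma_r^2\chi_2^2$, which is exponential with mean $\sigma_r^2$.
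\end{proof}

Negative overlaps reduce to positive ones. Indeed $g(-y)=(-1)^dg(y)$, so replacing $y$ by $-y$ changes each of $V(y)$, $\zeta_y$ and $M_y$ at most by a sign.

\begin{proof}[Proof of Lemma \ref{lem:KR}]
We use the Kac-Rice formula in the following form. Let $X$ be a vector field on a Riemannian manifold and $Y$ a map from the manifold to a Euclidean space. Suppose that $(X,Y)$ is smooth and Gaussian, and that $X(t)$ is non-degenerate for every $t$, with density $\varphi_{X(t)}$. Then for open $O$,
\begin{multline}\label{eq:KR}
\E[\#\{t:X(t)=0,\ Y(t)\in O\}]\\=\int\varphi_{X(t)}(0)\,\E\big[|\det\nabla X(t)|\,\mathbf 1\{Y(t)\in O\}\,\big|\,X(t)=0\big]\,dt .
\end{multline}
This is \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW}, applied in charts and to continuous functions increasing to $\mathbf 1_O$.

Taking $X=V$ and $Y=\zeta$, and using Lemma \ref{lem:cov}(i), gives the first moment. The square $\Crit_N(u)^2$ counts ordered pairs $(x,y)$, of which at most $2\Crit_N(u)$ have $y=\pm x$. To count the others, apply \eqref{eq:KR} to the field $(V(x),V(y))$ on $\{y\ne\pm x\}\subset S^n\times S^n$. It is non-degenerate by Lemma \ref{lem:values}, and its Jacobian determinant is $\det M_x\det M_y$. The expected number of these pairs is therefore
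\[
\vol(S^n)^2\int_{-1}^1\varphi_r\,\E_r[\Psi_x\Psi_y]\,\mu_N(r)\,dr .
\]
Dividing by $\E[\Crit_N(u)]^2$ gives \eqref{eq:second}.
\end{proof}

\section{Proof of Proposition \ref{prop:far}}\label{sec:far}

Conditioning makes large Lagrange multipliers more likely, since $\sigma_r\ge\sigma$. The next lemma compares this gain with the factor $J^{-N/2}$ in \eqref{eq:density}.

\begin{lemma}\label{lem:ineq}
For $r\in[0,1)$ we have $\displaystyle\sigma^{-2}-\sigma_r^{-2}\le\frac\kappa2\cdot\frac{\log J}{\log d}$.
\end{lemma}

\begin{proof}
Both sides vanish at $r=0$, so let $r>0$. We have $\sigma^{-2}=\kappa d(1+\tau)/(d-1)$ and $r_*^2(J-1)=r^2(1-r^{d-1})(1+r^{d-1})$. So \eqref{eq:sigmar} can be written as
\[
\sigma^{-2}-\sigma_r^{-2}=\kappa\cdot\frac{J-1}{d-1}\cdot\frac{(1+\tau)m}{J+\tau m}\cdot\frac1{1+r^{d-1}} .
\]
Since $m\le J$ and $\tau\le1$, the AM-GM inequality gives
\[
\frac{(1+\tau)m}{J+\tau m}\le\frac{2m}{J+m}\le\sqrt{\frac mJ},\qquad\frac1{1+r^{d-1}}\le\frac12\sqrt{\frac dm}.
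\]
Therefore
\[
\sigma^{-2}-\sigma_r^{-2}\le\frac\kappa2\cdot\frac{(J-1)/\sqrt J}{(d-1)/\sqrt d}=\frac\kappa2\cdot\frac{\sinh(\frac12\log J)}{\sinh(\frac12\log d)}.
\]
The claim follows because $1<J\le d$ and $\sinh(t)/t$ increases on $(0,\infty)$.
\end{proof}

As in \cite{subag,K}, the singularity of $\varphi_r$ at $r=1$ is compensated by one small column in each Jacobian. Let $c_x\in W$ be the projection of $A_x^te_x$ onto $W$, define $c_y$ likewise, and set
\[
R=|M_xe_x|\,|M_ye_y|\,(1+|c_x|)(1+|c_y|).
\]

\begin{lemma}\label{lem:R}
For each $k\ge1$ there is $C_k$ such that $\E_r[R^k]^{1/k}\le C_kN^2r_*^2$ for all $r\in[0,1)$.
\end{lemma}

\begin{proof}
Under $\P_r$ the field is still centered Gaussian, and no variance is larger than under $\P$. In particular the coordinates of $c_x$ and $c_y$ have variance at most $1$. By H\"older's inequality and the symmetry between $x$ and $y$, it suffices to show that $\E_r[\ip v{M_xe_x}^2]\le Cr_*^2$ for unit vectors $v\perp x$.

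Let $\psi(t)=\ip v{V(x\cos t+e_x\sin t)}$, so that $\psi'(0)=\ip v{M_xe_x}$. This is a trigonometric polynomial of degree at most $d+2$, and $\E_r[\psi(t)^2]\le1$ for all $t$. Its Fourier coefficients therefore have $L^2$ norm at most $1$, and so $\E_r[\psi''(t)^2]\le C$. Under $\P_r$ the function $\psi$ vanishes at $0$ and at $\vartheta=\arccos r\le\frac\pi2r_*$. Rolle's theorem gives $|\psi'(0)|\le\int_0^\vartheta|\psi''(t)|\,dt$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:far}]
We start from $\Psi_x\Psi_y\le|\det M_x\det M_y|\,\mathbf 1\{Q\ge Nz^2\}$. The right side, the conditioning and $\varphi_r$ are unchanged when $y$ is replaced by $-y$. So we may assume $r\ge0$.

We first integrate out $H_x$ and $H_y$. Expanding along the row and column of $e_x$ gives
\[
|\det M_x|\le|M_xe_x|\,\Big(|\det(H_x-\zeta_xI)|+|c_x|\,|\adj(H_x-\zeta_xI)|\Big).
\]
Each entry of $G_{n-1}$ has conditional variance at least $1-\tau^2$ given the others. The determinant of $G_{n-1}-aI$ is affine in that entry, with slope the corresponding cofactor. So every cofactor has mean square at most $D_{n-1}(a)/(1-\tau^2)$. The conditioning involves only $\mathcal F$-measurable variables, so Lemma \ref{lem:cov}(ii) yields
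\[
\E_r[(\det M_x)^2\,|\,\mathcal F]^{1/2}\le CN\,|M_xe_x|\,(1+|c_x|)\,D_{n-1}(\zeta_x)^{1/2},
\]
and likewise at $y$. Let $s=s_z$ be the minimizer in \eqref{eq:variational} and put $\beta=s/(1+s\tau)$, so that $\Lambda(z)=\beta z^2-\log s$. The conditional Cauchy-Schwarz inequality and Lemma \ref{lem:D}(i) give
\begin{equation}\label{eq:far1}
\E_r[\Psi_x\Psi_y]\le CN^2\,n!\,s^{-N}\,\E_r\big[R\,e^{\beta Q}\,\mathbf 1\{Q\ge Nz^2\}\big].
\end{equation}

Next we integrate out the Lagrange multipliers. We have $\beta\le(1+\tau)^{-1}=\sigma^{-2}-\kappa$, while $\sigma_r^{-2}\ge\sigma^{-2}-\kappa/2$ by Lemma \ref{lem:ineq}. Hence $\sigma_r^{-2}-q\beta\ge\kappa/4$ for $1<q\le1+\kappa/4$. For such $q$, Lemma \ref{lem:values} gives
\[
\E_r\big[e^{q\beta Q}\,\mathbf 1\{Q\ge Nz^2\}\big]\le\int_{Nz^2}^\infty\sigma_r^{-2}e^{(q\beta-\sigma_r^{-2})t}\,dt\le Ce^{Nz^2(q\beta-\sigma_r^{-2})}.
\]
Applying H\"older's inequality and Lemma \ref{lem:R} in \eqref{eq:far1}, we obtain
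\[
\E_r[\Psi_x\Psi_y]\le C_qN^4\,r_*^2\,n!\,\exp\big(N\Lambda(z)-Nz^2\sigma_r^{-2}/q\big).
\]
Here $\sigma_r^{-2}\le\sigma^{-2}$, and $q$ may be taken arbitrarily close to $1$. Comparing with \eqref{eq:first}, we get, uniformly in $r$,
\[
\frac{\E_r[\Psi_x\Psi_y]}{\E[\Psi]^2}\le r_*^2\exp\big(Nz^2(\sigma^{-2}-\sigma_r^{-2})+o(N)\big).
\]

Now combine this with \eqref{eq:density} and $\mu_N(r)\le\sqrt Nr_*^{\,n-2}$. The powers of $r_*$ cancel, and Lemma \ref{lem:ineq} leaves
\[
K_N(r)\mu_N(r)\le\exp\Big(-N\,\frac{\log J}{\log d}\cdot\frac{\log d-\kappa z^2}2+o(N)\Big).
\]
The proposition follows from \eqref{eq:parabola}, since $\Sigma(u_+)>0$ and $J\ge1+r^2$.
\end{proof}

\section{Proofs of Proposition \ref{prop:near} and Lemma \ref{lem:stable}}\label{sec:near}

We use Gaussian hypercontractivity in its two-function form.

\begin{theorem}[{\cite{nelson}; see also \cite[Chapter 5]{janson}}]\label{thm:nelson}
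Let $(X,X')$ be a centered Gaussian vector and $\rho\in[0,1]$. Suppose that $|\E[LL']|\le\rho\|L\|_2\|L'\|_2$ for all linear functionals $L$ of $X$ and $L'$ of $X'$. Then for all measurable $\Phi,\Phi'\ge0$,
\[
\E[\Phi(X)\Phi'(X')]\le\|\Phi(X)\|_{1+\rho}\,\|\Phi'(X')\|_{1+\rho}.
\]
\end{theorem}

In the language of these references, conditional expectation given $X'$, acting on functions of $X$, is the second quantization of an operator of norm at most $\rho$. It is therefore a contraction from $L^{1+\rho}$ to $L^{1+1/\rho}$, and H\"older's inequality gives the form above.

\begin{proof}[Proof of Proposition \ref{prop:near}]
Let $\rho=C_0|r|^{p-4}$ be the bound in Lemma \ref{lem:cov}(iii), and choose $\epsilon\in(0,1)$ so that $\rho\le\frac12$ for $|r|\le\epsilon$. Put $Z=(V(x),V(y))$ and $Y=(\zeta_x,A_x,\zeta_y,A_y)$. The product $\Psi_x\Psi_y$ is a function of $Y$.

We first remove the conditioning. Let $v\perp x$ and $w\perp y$, and let $\ell_x$ and $\ell_y$ be linear functionals of $(\zeta_x,A_x)$ and $(\zeta_y,A_y)$. Set $L_x=\ip v{V(x)}-\ell_x$ and $L_y=\ip w{V(y)}-\ell_y$. Parts (iii) and (i) of Lemma \ref{lem:cov} give
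\[
\|L_x+L_y\|_2^2\ge(1-\rho)\big(\|L_x\|_2^2+\|L_y\|_2^2\big)\ge\frac{1-\rho}d\big(|v|^2+|w|^2\big).
\]
Minimizing over $\ell_x$ and $\ell_y$ shows that the conditional covariance of $Z$ given $Y$ is at least $\frac{1-\rho}dI_{2n}$. So the conditional density $\varphi_{Z|Y}$ is everywhere at most $(d/2\pi)^n(1-\rho)^{-n}$. By Bayes' rule,
\begin{equation}\label{eq:bayes}
\varphi_r\,\E_r[\Psi_x\Psi_y]=\E\big[\Psi_x\Psi_y\,\varphi_{Z|Y}(0)\big]\le(d/2\pi)^n(1-\rho)^{-n}\,\E[\Psi_x\Psi_y].
\end{equation}

We now decouple the two points. By Theorem \ref{thm:nelson} and interpolation between $L^1$ and $L^2$,
\begin{equation}\label{eq:hyper}
\E[\Psi_x\Psi_y]\le\|\Psi\|_{1+\rho}^2\le\|\Psi\|_1^2\Big(\frac{\|\Psi\|_2}{\|\Psi\|_1}\Big)^{4\rho/(1+\rho)}.
\end{equation}
Lemma \ref{lem:D}(i) with $s=\frac14$ gives $\|\Psi\|_2^2\le\E[D_n(\zeta_x)]\le C4^nn!\,\E[e^{\zeta_x^2/4}]$. The last expectation is a finite constant, as $\sigma^2<2$. With \eqref{eq:first}, this shows that $\|\Psi\|_2/\|\Psi\|_1\le e^{CN}$. Hence \eqref{eq:bayes} and \eqref{eq:hyper} give
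\[
K_N(r)\le(1-\rho)^{-n}e^{4CN\rho}\le e^{(2+4C)N\rho}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
Here $z>1+\tau$. Let $\varrho(\cdot)$ denote the spectral radius. O'Rourke and Renfrew \cite[Corollary 2.3]{OR} showed that $\varrho(G_n)/\sqrt n\to1+\tau$ almost surely. In particular $\delta_n:=\P(\varrho(G_n)>z\sqrt n)\to0$.

An unstable equilibrium counted by $\Crit_N(u)$ satisfies $\varrho(A_x)>\zeta_x>z\sqrt n$. So by \eqref{eq:KR} and Lemma \ref{lem:cov}(i),
\[
\frac{\E[\Crit_N(u)-\Crit_{N,st}(u)]}{\E[\Crit_N(u)]}\le\frac{\E[\Psi_x\,\mathbf 1\{\varrho(A_x)>z\sqrt n\}]}{\E[\Psi_x]}.
\]
For every $a\ge z\sqrt n$, the Cauchy-Schwarz inequality and Lemma \ref{lem:D}(ii) give
\[
\E\big[|\det(G_n-aI)|\,\mathbf 1\{\varrho(G_n)>z\sqrt n\}\big]\le\big(\delta_nD_n(a)\big)^{1/2}\le C\delta_n^{1/2}\,\E[|\det(G_n-aI)|].
\]
Integrating over $a>z\sqrt N$ against the law of $\zeta_x$ bounds the ratio above by $C\delta_n^{1/2}$.
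\end{proof}

\section{The Elliptic Ensemble and the Proof of Lemma \ref{lem:D}}\label{sec:rmt}

Let $h_k(a)=\E[\det(aI-G_k)]$, with $h_0=1$. Only involutions contribute to the expected determinant, so
\begin{equation}\label{eq:rec}
h_1(a)=a,\qquad h_{k+1}(a)=a\,h_k(a)-\tau k\,h_{k-1}(a).
\end{equation}
Thus $h_k(a)=\tau^{k/2}\mathrm{He}_k(a/\sqrt\tau)$, where $\mathrm{He}_k$ is the monic Hermite polynomial for the standard Gaussian weight. We need two identities. The first is the formula of Akemann, Phillips and Sommers \cite[Section 3]{APS},
\begin{equation}\label{eq:APS}
D_n(a)=n!\sum_{k=0}^n(1+\tau+\dots+\tau^{n-k})\,\frac{h_k(a)^2}{k!}.
\end{equation}
The second is Mehler's formula,
\begin{equation}\label{eq:mehler}
\sum_{k=0}^\infty s^k\,\frac{h_k(a)^2}{k!}=(1-s^2\tau^2)^{-1/2}\exp\Big(\frac{sa^2}{1+s\tau}\Big),\qquad0<s<1/\tau .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:D}]
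For (i), bound the weight $1+\dots+\tau^{n-k}$ in \eqref{eq:APS} by $s^{k-n}/(1-\tau)$ and apply \eqref{eq:mehler}.

For (ii), write $t=\omega+\tau/\omega$ with $\omega>1$. We claim that $h_k(a)/h_{k-1}(a)\ge\omega\sqrt n$ for $1\le k\le n$. This holds for $k=1$. If it holds for $k$, then \eqref{eq:rec} gives $h_{k+1}(a)/h_k(a)\ge t\sqrt n-\tau\sqrt n/\omega=\omega\sqrt n$, which proves the claim. As $n!/k!\le n^{n-k}$, formula \eqref{eq:APS} now gives
\[
D_n(a)\le\frac{h_n(a)^2}{1-\tau}\sum_{k=0}^n\omega^{-2(n-k)}\le Ch_n(a)^2\le C\,\E[|\det(G_n-aI)|]^2.\qedhere
\]
\end{proof}

\appendix

\section{The First Moment}\label{app}

For completeness we prove Theorem \ref{thm:F} in the equivalent form \eqref{eq:first}. Take $s=s_z$ and $\beta=s/(1+s\tau)<\sigma^{-2}$. The upper bound follows from Lemma \ref{lem:D}(i):
\[
\E[\Psi]^2\le C\,n!\,s^{-N}\,\E\big[e^{\beta\zeta_x^2/2}\,\mathbf 1\{\zeta_x^2\ge Nz^2\}\big]^2\le C\,n!\,e^{N\Lambda(z)-Nz^2/\sigma^2}.
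\]
For the lower bound, we show that for each fixed $t>0$ and $a=t\sqrt N$,
\begin{equation}\label{eq:lower}
D_n(a)\ge n!\,e^{N\Lambda(t)-o(N)}\qquad\text{and}\qquad\E[|\det(G_n-aI)|]^2\ge e^{-o(N)}D_n(a).
\end{equation}
One then integrates over $t\in(z,z+\delta)$ against the law of $\zeta_x/\sqrt N$, applies Fatou's lemma, and lets $\delta\downarrow0$.

For the first bound in \eqref{eq:lower}, let $\gamma(s)=st^2/(1+s\tau)^2$. This function increases strictly on $(0,1]$, and $\gamma(s_t)\le1$, with equality whenever $s_t<1$. Fix $0<s<s_t$, and let $\xi$ be a random integer with $\P(\xi=k)$ proportional to $s^kh_k(a)^2/k!$. Differentiating the logarithm of \eqref{eq:mehler} in $\log s$ gives $\E[\xi]=N\gamma(s)+O(1)$ and $\Var(\xi)=O(N)$. So $\xi/N\to\gamma(s)<1$ in probability. By \eqref{eq:APS} and \eqref{eq:mehler},
\[
\frac{D_n(a)}{n!}\ge e^{Nst^2/(1+s\tau)}\,\E\big[s^{-\xi}\,\mathbf 1\{\xi\le n\}\big]\ge\exp\Big(N\Big[\frac{st^2}{1+s\tau}-\gamma(s)\log s\Big]-o(N)\Big).
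\]
The bracket tends to $\Lambda(t)$ as $s\uparrow s_t$.

For the second bound we truncate the logarithm and use Gaussian concentration, as in \cite{BBM,K}. Let $\nu_1\ge\dots\ge\nu_n$ be the singular values of $M=G_n-aI$. Put $\eta=n^{1/8}$ and $X=\sum_i\log\max(\nu_i,\eta)$. By the Hoffman-Wielandt inequality, $X$ is a $(\sqrt n/\eta)$-Lipschitz function of $M$. Hence
\[
\log D_n(a)\le\log\E[e^{2X}]\le2\,\E[X]+Cn^{3/4}.
\]
By Jensen's inequality, it remains to show that $X-\log|\det M|=\sum_i\log_+(\eta/\nu_i)$ has mean $o(n)$.

Delete $k\ge0$ columns of $M$, and let $\Delta_j$ be the distance from the $j$-th remaining column to the span of the other remaining ones. Interlacing and the negative second moment identity \cite[Lemma A.4]{TV} give $\sum_{i\le n-k}\nu_i^{-2}\le\sum_j\Delta_j^{-2}$. Given the other columns, each column of $M$ is Gaussian with covariance at least $(1-\tau^2)I$. So $\Delta_j^2$ stochastically dominates $(1-\tau^2)\chi^2_{k+1}$.

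With $k=0$ we get $\E[\nu_n^{-1/2}]\le\sum_j\E[\Delta_j^{-1/2}]\le Cn$, and thus $\E[\log_+(\eta/\nu_n)]\le C\log n$. With $k=\lceil\sqrt n\,\rceil$ we get $\E[\sum_{i\le n-k}\nu_i^{-2}]\le Cn/k$. Since $\log_+b\le b^2$, we conclude that
\[
\E\Big[\sum_i\log_+(\eta/\nu_i)\Big]\le C\eta^2n/k+Ck\log n=O(n^{3/4}).
\]
This proves \eqref{eq:lower}.

\end{document}
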